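\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\vp}{\varepsilon}

\begin{document}

\title[A short proof of $\alpha$-continuity]{A Short Proof of $\alpha$-Continuity\\ for the Killed Symmetric Stable Process}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the symmetric $\alpha$-stable process killed outside a domain $D\subseteq\bR^d$. DeBlassie and M\'endez-Hern\'andez proved that its eigenvalues are right continuous in $\alpha$ if $D$ has finite measure. For bounded Lipschitz $D$ they proved that the eigenvalues are continuous and that the eigenfunctions are precompact in the sup norm. We give a short proof of these results. A comparison with the free semigroup shows that a weakly convergent sequence of eigenfunctions must converge uniformly. No H\"older estimate, boundary decay rate or convergence in path space is needed. The proof covers every bounded domain with an exterior cone at each boundary point, and it includes the endpoint $\alpha=2$.
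\end{abstract}

\maketitle

\section{Introduction}

Fix $\alpha\in(0,2]$, and let $X_t$ be the L\'evy process in $\bR^d$ whose transition density $p^\alpha(t,x,y)$ satisfies
\[
\int_{\bR^d}e^{i\xi\cdot(y-x)}\,p^\alpha(t,x,y)\,dy=e^{-t|\xi|^\alpha}.
\]
This is the symmetric $\alpha$-stable process, and its generator is $-(-\Delta)^{\alpha/2}$. We use $P^\alpha_x$ and $E^\alpha_x$ for probability and expectation when $X_0=x$.

Given a domain $D$ of finite Lebesgue measure, put $\tau=\inf\{t>0:X_t\notin D\}$. Killing the process at time $\tau$ produces a self-adjoint semigroup $e^{-tH_\alpha}$ on $L^2(D)$. As usual, we list the eigenvalues of $H_\alpha$, whose spectrum is discrete, as
\[
0<\lambda_1^\alpha<\lambda_2^\alpha\le\lambda_3^\alpha\le\cdots,
\]
and we choose corresponding orthonormal eigenfunctions $\varphi_1^\alpha,\varphi_2^\alpha,\dots$ with $\varphi_1^\alpha\ge0$.

Early work on the role of the index compared these eigenvalues with those of Brownian motion. The bound $\lambda_i^\alpha\le[\lambda_i^2]^{\alpha/2}$ was obtained for $i=1$ by R.~Ba\~nuelos, R.~Lata\l a and P.~J. M\'endez-Hern\'andez \cite{BLM}. Under conditions on $\partial D$, it was proved for $\alpha=1$ by R.~Ba\~nuelos and T.~Kulczycki \cite{BK}, and for rational $\alpha$ by R.~D. DeBlassie \cite{De}.

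DeBlassie and M\'endez-Hern\'andez \cite{DM} then established the five theorems below, which we number as in the arXiv version of their article. The first two place no condition on the boundary.

\begin{theorem}\label{right}
If $D$ has finite Lebesgue measure and $i\ge1$, then $\alpha\mapsto\lambda_i^\alpha$ is right continuous on $(0,2)$.
\end{theorem}

\begin{theorem}\label{mono}
If $D$ has finite Lebesgue measure and $i\ge1$, then
\[
\big[\lambda_i^\alpha\big]^{1/\alpha}\le\big[\lambda_i^\beta\big]^{1/\beta},\qquad 0<\alpha<\beta\le2.
\]
\end{theorem}

The other three are stated in \cite{DM} for bounded Lipschitz domains and $\alpha<2$. We prove them in slightly greater generality. Say that $D$ satisfies the \emph{exterior cone condition} if each $z\in\partial D$ is the vertex of a nonempty open cone $\Gamma$ such that $\Gamma\cap B(z,r)\cap D=\emptyset$ for some $r>0$. The cone and the radius may depend on $z$. Every Lipschitz domain has this property.

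\begin{theorem}\label{cont}
If $D$ is bounded and satisfies the exterior cone condition, then $\alpha\mapsto\lambda_i^\alpha$ is continuous on $(0,2]$ for every $i\ge1$.
\end{theorem}

The substance lies in the next statement, from which Theorem \ref{cont} follows by counting eigenvalues.

\begin{theorem}\label{compact}
Let $D$ be as in Theorem \ref{cont}, let $i\ge1$, and suppose $\alpha_m\to\alpha$ in $(0,2]$. Then $\{\varphi_i^{\alpha_m}:m\ge1\}$ is a precompact subset of $C(\overline D)$ in the sup norm. If also $\lambda_i^{\alpha_m}\to\lambda$, then every subsequential limit of $\varphi_i^{\alpha_m}$ is an eigenfunction of $H_\alpha$ with eigenvalue $\lambda$.
\end{theorem}

For the ground state there is no need to pass to a subsequence.

\begin{theorem}\label{ground}
If $D$ is as in Theorem \ref{cont} and $\alpha_m\to\alpha$ in $(0,2]$, then $\varphi_1^{\alpha_m}\to\varphi_1^\alpha$ uniformly on $D$.
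\end{theorem}

Several other treatments are available. Z.-Q. Chen and R.~Song \cite{CS1,CS2} proved monotonicity and continuity of the eigenvalues in the wider setting of subordinate processes. M.~Kwa\'snicki, R.~S. Laugesen and B.~A. Siudeja \cite[Proposition 3]{KLS} derived monotonicity from Jensen's inequality. We use their argument for Theorem \ref{mono} and follow the outline of \cite{DM} for Theorem \ref{right}, so we claim no novelty for these two proofs.

There is also a variational approach to continuity; see \cite{BPS}, \cite[Lemma 5.1]{JSW} and \cite[Appendix C]{LR} for versions of it. It rests on a compact Sobolev embedding and on the theorem that, for Lipschitz $D$, a Sobolev function vanishing almost everywhere outside $D$ can be approximated from $C_c^\infty(D)$. It gives convergence in integral norms, and Theorem \ref{compact} then requires a separate argument. In \cite{DM} the sup norm is reached through an interior H\"older estimate and a boundary decay estimate, with constants tracked in $\alpha$, and the limit is identified through weak convergence in Skorohod space. Uniform interior and boundary estimates are likewise the tools of P.~A. Feulefack, S.~Jarohs and T.~Weth \cite{FJW} in the singular limit $\alpha\to0$, which we do not treat.

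Our contribution is a single argument that proves Theorems \ref{cont}--\ref{ground} without any of these ingredients. We compare an eigenfunction of $H_{\alpha_m}$ with its average under the free process at time $t$. We let $m\to\infty$ first and $t\to0$ afterwards, so that the boundary has to be examined only for the limiting index. At a boundary point, the upper limit $M$ of the absolute values of the eigenfunctions then satisfies $M\le\theta M$ with $\theta<1$, and so vanishes.

The devices involved are classical. Limits taken jointly in the index and the point are the half-relaxed limits of G.~Barles and B.~Perthame \cite{BP}. Comparison with the free process is the usual route to the strong Feller property of a killed process, and the use of an exterior cone goes back to Zaremba; see \cite{CZ} for both.

Section 2 fixes notation and recalls some textbook facts. Theorems \ref{right} and \ref{mono} are proved in section 3. In section 4 we deduce Theorems \ref{cont} and \ref{ground} from Theorem \ref{compact}. Section 5 contains two lemmas on the free process, and section 6 contains the proof of Theorem \ref{compact}.

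\section{Preliminary results}

The facts in this section concern a fixed index and require no regularity of $\partial D$. Functions on $D$ are real valued and are extended by zero to $\bR^d$. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the inner product and norm of $L^2(\bR^d)$, and $\hat u$ for the unitary Fourier transform of $u$. Set
\[
\cE_\alpha(u,v)=\int_{\bR^d}|\xi|^\alpha\,\hat u(\xi)\,\overline{\hat v(\xi)}\,d\xi,
\qquad
\cF_\alpha=\{u\in L^2(\bR^d):\cE_\alpha(u,u)<\infty\}.
\]

The Dirichlet form of $H_\alpha$ is the restriction of $\cE_\alpha$ to the space $\cF_{\alpha,D}$ of those $u\in\cF_\alpha$ whose quasi-continuous version vanishes quasi-everywhere on $D^c$. The space $C_c^\infty(D)$ is dense in $\cF_{\alpha,D}$ for the norm $(\cE_\alpha(u,u)+\|u\|_2^2)^{1/2}$. See \cite[Theorems 4.4.2 and 4.4.3]{FOT}. In particular,
\begin{equation}\label{member}
u\in\cF_\alpha\cap C(\bR^d)\ \text{ and }\ u=0\text{ on }D^c
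\quad\Longrightarrow\quad u\in\cF_{\alpha,D}.
\end{equation}
The min--max principle may be applied on any form core \cite[Section 4.5]{Da}, so
\begin{equation}\label{minmax}
\lambda_i^\alpha=\inf_{\substack{L\subseteq C_c^\infty(D)\\ \dim L=i}}\Lambda_\alpha(L),
\qquad
\Lambda_\alpha(L)=\max_{\psi\in L,\ \|\psi\|_2=1}\cE_\alpha(\psi,\psi).
\end{equation}

If $H_\alpha u=\lambda u$, we always take the version of $u$ for which
\begin{equation}\label{eigen}
u(y)=e^{\lambda t}\,E_y^\alpha\big[\,u(X_t);\ \tau>t\,\big]
\qquad\text{for all }y\in D,\ t>0.
\end{equation}
Such a version exists. Indeed, for each $t$ the identity holds almost everywhere. Its right side is defined at every $y$ and ignores null sets, because $X_t$ has a square integrable density. By the Markov property, the right side is therefore independent of $t$.

Finally, we need Dynkin's formula: for $\chi\in C_c^\infty(\bR^d)$ and a bounded stopping time $\sigma$,
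\begin{equation}\label{dynkin}
E_y^\alpha[\chi(X_\sigma)]=\chi(y)-E_y^\alpha\int_0^\sigma(-\Delta)^{\alpha/2}\chi(X_s)\,ds.
\end{equation}

\section{Proof of Theorems \ref{right} and \ref{mono}}

Let $0<\alpha<\beta\le2$. If $\psi\in C_c^\infty(D)$ and $\|\psi\|_2=1$, then $|\hat\psi(\xi)|^2d\xi$ is a probability measure, and Jensen's inequality gives
\[
\cE_\alpha(\psi,\psi)\le\cE_\beta(\psi,\psi)^{\alpha/\beta}.
\]
Inserting this in \eqref{minmax} proves Theorem \ref{mono}.

Next fix a subspace $L$ in \eqref{minmax}, with orthonormal basis $\psi_1,\dots,\psi_i$. Then $\Lambda_\alpha(L)$ is the largest eigenvalue of the matrix $(\cE_\alpha(\psi_j,\psi_k))$, whose entries are continuous in $\alpha$ by dominated convergence. Thus $\lambda_i^\alpha$ is an infimum of continuous functions of $\alpha$, and so
\begin{equation}\label{usc}
\limsup_{\beta\to\alpha}\lambda_i^\beta\le\lambda_i^\alpha,\qquad\alpha\in(0,2].
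\end{equation}
For $\beta>\alpha$, Theorem \ref{mono} gives $\lambda_i^\beta\ge[\lambda_i^\alpha]^{\beta/\alpha}$, and the right side tends to $\lambda_i^\alpha$ as $\beta\downarrow\alpha$. Together with \eqref{usc}, this proves Theorem \ref{right}.\hfill$\square$

\section{Proof of Theorems \ref{cont} and \ref{ground}}

Here we assume Theorem \ref{compact}, whose proof does not use this section.

\begin{proof}[Proof of Theorem \ref{cont}]
Choose $\alpha_m\to\alpha$ so that $\lambda_i^{\alpha_m}$ tends to $\ell=\liminf_{\beta\to\alpha}\lambda_i^\beta$, which is finite by \eqref{usc}. By Theorem \ref{compact}, we may pass to a subsequence along which, for every $j\le i$, the numbers $\lambda_j^{\alpha_m}$ converge and $\varphi_j^{\alpha_m}$ converges uniformly. The $i$ limit functions are orthonormal, and they are eigenfunctions of $H_\alpha$ with eigenvalues at most $\ell$. Hence $\lambda_i^\alpha\le\ell$, and \eqref{usc} completes the proof.
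\end{proof}

\begin{proof}[Proof of Theorem \ref{ground}]
The sequence $\varphi_1^{\alpha_m}$ is precompact. By Theorems \ref{cont} and \ref{compact}, each of its subsequential limits is a nonnegative eigenfunction of norm one for the simple eigenvalue $\lambda_1^\alpha$. The only such function is $\varphi_1^\alpha$.
\end{proof}

\section{Weak convergence and short time estimates}

Denote the free semigroup by
\[
T_t^\beta f(y)=E_y^\beta[f(X_t)]=\langle p^\beta(t,y,\cdot),f\rangle.
\]
The first lemma says that it turns weak convergence into convergence at points.

\begin{lemma}\label{weak}
Suppose $\alpha_m\to\alpha$ in $(0,2]$ and $f_m\to f$ weakly in $L^2(\bR^d)$. For each $t>0$ the functions $T_t^{\alpha_m}f_m$ are uniformly bounded, and
\[
\lim_{m\to\infty,\ y\to x}T_t^{\alpha_m}f_m(y)=T_t^\alpha f(x),\qquad x\in\bR^d.
\]
\end{lemma}

\begin{proof}
The Fourier transform of $p^\beta(t,y,\cdot)$ is $(2\pi)^{-d/2}e^{-iy\cdot\xi-t|\xi|^\beta}$. For $\beta\ge a=\inf_m\alpha_m>0$, its modulus is at most $e^{t-t|\xi|^a}$. By Plancherel's theorem and dominated convergence, the functions $p^{\alpha_m}(t,y,\cdot)$ are bounded in $L^2$ and converge in $L^2$ to $p^\alpha(t,x,\cdot)$ as $m\to\infty$, $y\to x$. Now take inner products with the bounded, weakly convergent sequence $f_m$.
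\end{proof}

The second lemma describes the process at small times, first from an interior point and then from a boundary point.

\begin{lemma}\label{short}
Let $D$ satisfy the exterior cone condition.
\begin{enumerate}
\item[(a)] Each $x\in D$ has a neighborhood $V\subseteq D$ and a constant $C$ such that $P_y^\beta(\tau\le t)\le Ct$ for all $y\in V$, $t>0$ and $\beta\in(0,2]$.
\item[(b)] If $z\in\partial D$ and $\alpha\in(0,2]$, then $\liminf_{t\to0}P_z^\alpha(X_t\in D)<1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\chi\in C_c^\infty(D)$ with $0\le\chi\le1$ and $\chi=1$ on a neighborhood $V$ of $x$. For all $\beta\in(0,2]$,
\[
|(-\Delta)^{\beta/2}\chi|\le C:=\int_{\bR^d}(1+|\xi|^2)\,|\hat\chi(\xi)|\,d\xi.
\]
Right continuity of the paths gives $X_\tau\notin D$ when $\tau<\infty$. So for $y\in V$, \eqref{dynkin} yields
\[
P_y^\beta(\tau>t)\ge E_y^\beta[\chi(X_{t\wedge\tau})]\ge1-Ct.
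\]

(b) Let $\Gamma$ and $r$ be the cone and radius at $z$. By isotropy, $P_z^\alpha(X_t\in\Gamma)$ is a constant $c>0$ independent of $t$. Hence
\[
P_z^\alpha(X_t\in D)\le1-c+P_z^\alpha(|X_t-z|\ge r),
\]
and the last term tends to $0$ with $t$.
\end{proof}

\section{Proof of Theorem \ref{compact}}

Throughout this section $D$ is bounded and satisfies the exterior cone condition.

\begin{proposition}\label{main}
Suppose $\alpha_m\to\alpha$ in $(0,2]$, and let $H_{\alpha_m}u_m=\ell_mu_m$ with $\|u_m\|_2=1$. Assume $\ell_m\to\lambda<\infty$ and $u_m\to u$ weakly in $L^2$. Then $u_m$ converges uniformly on $\bR^d$ to a continuous version of $u$, and $u$ is an eigenfunction of $H_\alpha$ with eigenvalue $\lambda$.
\end{proposition}

\begin{proof}
Dropping the restriction $\tau>t$ in \eqref{eigen}, we get
\begin{equation}\label{sub}
|u_m|\le e^{\ell_mt}\,T_t^{\alpha_m}|u_m|\qquad\text{on }\bR^d.
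\end{equation}
Take $t=1$. The $L^2$ bound on the densities in the proof of Lemma \ref{weak} gives a constant $K$ with $|u_m|\le K$ for all $m$. We will show that, for a suitable version of $u$,
\begin{equation}\label{joint}
\lim_{m\to\infty,\ y\to x}u_m(y)=u(x)\qquad\text{for every }x\in\bR^d.
\end{equation}

\medskip
\noindent\emph{Interior points.} Let $x\in D$, and take $V$ and $C$ from Lemma \ref{short}(a). For $y\in V$, \eqref{eigen} gives
\begin{align*}
\big|u_m(y)-T_t^{\alpha_m}u_m(y)\big|
&=\big|(1-e^{-\ell_mt})\,u_m(y)-E_y^{\alpha_m}[u_m(X_t);\ \tau\le t]\big|\\
&\le K(\ell_m+C)\,t.
\end{align*}
By Lemma \ref{weak}, the upper and lower limits of $u_m(y)$ as $m\to\infty$, $y\to x$ both lie within $K(\lambda+C)t$ of $T_t^\alpha u(x)$. Since $t>0$ is arbitrary, they are equal.

In particular $u_m$ converges at every point of $D$, and it vanishes on $D^c$. By bounded convergence it converges in $L^2$, so its pointwise limit is a version of $u$. We use this version from now on. Then \eqref{joint} holds for $x\notin\partial D$.

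\medskip
\noindent\emph{Boundary points.} Let $z\in\partial D$ and put
\[
M=\limsup_{m\to\infty,\ y\to z}|u_m(y)|\le K.
\]
Given $\vp>0$, there is a ball $B$ centered at $z$ on which $|u_m|\le M+\vp$ for all large $m$, and hence $|u|\le M+\vp$. Since $|u_m|\to|u|$ in $L^2$, we may pass to the limit in \eqref{sub} by Lemma \ref{weak}. As $u=0$ on $D^c$, this gives
\[
e^{-\lambda t}M\le E_z^\alpha|u(X_t)|\le(M+\vp)\,P_z^\alpha(X_t\in D)+K\,P_z^\alpha(X_t\notin B).
\]
Take the lower limit as $t\to0$, and then let $\vp\to0$. We obtain $M\le\theta M$, where $\theta=\liminf_{t\to0}P_z^\alpha(X_t\in D)$ is less than $1$ by Lemma \ref{short}(b). Thus $M=0$, and \eqref{joint} is proved.

\medskip
\noindent\emph{Uniform convergence.} Let $\vp>0$. By \eqref{joint}, each $x$ has a neighborhood on which $|u_m-u(x)|\le\vp$ for all large $m$. On this neighborhood $|u-u(x)|\le\vp$, and so $|u_m-u|\le2\vp$ for the same $m$. The first inequality shows that $u$ is continuous. The second, applied to a finite cover of $\overline D$, shows that $u_m\to u$ uniformly.

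\medskip
\noindent\emph{The equation.} Since $D$ is bounded, $\|u\|_2=1$ and $\hat u_m\to\hat u$ pointwise and boundedly. By Fatou's lemma,
\[
\cE_\alpha(u,u)\le\liminf_{m\to\infty}\cE_{\alpha_m}(u_m,u_m)=\lambda,
\]
so $u\in\cF_{\alpha,D}$ by \eqref{member}. For $\psi\in C_c^\infty(D)$ we have $\cE_{\alpha_m}(u_m,\psi)=\ell_m\langle u_m,\psi\rangle$. As $\hat\psi$ decreases rapidly, dominated convergence gives $\cE_\alpha(u,\psi)=\lambda\langle u,\psi\rangle$. By density this holds for all $\psi\in\cF_{\alpha,D}$, which means that $H_\alpha u=\lambda u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Applied to a constant sequence, Proposition \ref{main} shows that each $\varphi_i^{\alpha_m}$ belongs to $C(\overline D)$. The numbers $\lambda_i^{\alpha_m}$ are bounded, by Theorem \ref{mono}, and $\|\varphi_i^{\alpha_m}\|_2=1$. So every subsequence has a further subsequence along which the eigenvalues converge and the eigenfunctions converge weakly in $L^2$. By Proposition \ref{main}, the latter convergence is uniform. This proves precompactness.

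If $\lambda_i^{\alpha_m}\to\lambda$ and a subsequence of $\varphi_i^{\alpha_m}$ converges uniformly, then it also converges weakly. Proposition \ref{main} identifies its limit as an eigenfunction of $H_\alpha$ with eigenvalue $\lambda$.
\end{proof}

\begin{remark}
The cone was used only in Lemma \ref{short}(b). Consequently Theorems \ref{cont}--\ref{ground} hold for every bounded domain such that
\[
\limsup_{r\to0}\,r^{-d}\,|B(z,r)\setminus D|>0\qquad\text{for all }z\in\partial D,
\]
where $|\cdot|$ is Lebesgue measure. Indeed, by Fourier inversion $p^\alpha(1,0,\cdot)$ is continuous and positive at the origin, so it exceeds some $c>0$ on a ball $B(0,\rho)$. With $r=\rho t^{1/\alpha}$, scaling gives $P_z^\alpha(X_t\notin D)\ge c\rho^dr^{-d}|B(z,r)\setminus D|$, and the conclusion of Lemma \ref{short}(b) follows.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} R. Ba\~nuelos and T. Kulczycki, \emph{The Cauchy process and the Steklov problem}, J. Funct. Anal. \textbf{211} (2004), 355--423.

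\bibitem{BLM} R. Ba\~nuelos, R. Lata\l a and P. J. M\'endez-Hern\'andez, \emph{A Brascamp--Lieb--Luttinger-type inequality and applications to symmetric stable processes}, Proc. Amer. Math. Soc. \textbf{129} (2001), 2997--3008.

\bibitem{BP} G. Barles and B. Perthame, \emph{Discontinuous solutions of deterministic optimal stopping time problems}, RAIRO Mod\'el. Math. Anal. Num\'er. \textbf{21} (1987), 557--579.

\bibitem{BPS} L. Brasco, E. Parini and M. Squassina, \emph{Stability of variational eigenvalues for the fractional $p$-Laplacian}, arXiv:1503.04182.

\bibitem{CS1} Z.-Q. Chen and R. Song, \emph{Two-sided eigenvalue estimates for subordinate processes in domains}, J. Funct. Anal. \textbf{226} (2005), 90--113.

\bibitem{CS2} Z.-Q. Chen and R. Song, \emph{Continuity of eigenvalues of subordinate processes in domains}, Math. Z. \textbf{252} (2006), 71--89.

\bibitem{CZ} K. L. Chung and Z. Zhao, \emph{From Brownian Motion to Schr\"odinger's Equation}, Springer, Berlin, 1995.

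\bibitem{Da} E. B. Davies, \emph{Spectral Theory and Differential Operators}, Cambridge University Press, Cambridge, 1995.

\bibitem{De} R. D. DeBlassie, \emph{Higher order PDEs and symmetric stable processes}, Probab. Theory Related Fields \textbf{129} (2004), 495--536.

\bibitem{DM} R. D. DeBlassie and P. J. M\'endez-Hern\'andez, \emph{$\alpha$-continuity properties of the symmetric $\alpha$-stable process}, Trans. Amer. Math. Soc. \textbf{359} (2007), 2343--2359; arXiv:math/0407318.

\bibitem{FJW} P. A. Feulefack, S. Jarohs and T. Weth, \emph{Small order asymptotics of the Dirichlet eigenvalue problem for the fractional Laplacian}, arXiv:2010.10448.

\bibitem{FOT} M. Fukushima, Y. \=Oshima and M. Takeda, \emph{Dirichlet Forms and Symmetric Markov Processes}, de Gruyter, Berlin, 1994.

\bibitem{JSW} S. Jarohs, A. Salda\~na and T. Weth, \emph{A new look at the fractional Poisson problem via the logarithmic Laplacian}, arXiv:1910.12297.

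\bibitem{KLS} M. Kwa\'snicki, R. S. Laugesen and B. A. Siudeja, \emph{P\'olya's conjecture fails for the fractional Laplacian}, arXiv:1608.06905.

\bibitem{LR} C. W. K. Lo and J. F. Rodrigues, \emph{On an anisotropic fractional Stefan-type problem with Dirichlet boundary conditions}, arXiv:2201.07827.

\end{thebibliography}

\end{document}
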